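\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lpq}{L(\ell_p,\ell_q)}
\newcommand{\Lpoq}{L(\ell_p\oplus\ell_q)}
\newcommand{\iJ}{\mathcal J}
\newcommand{\iK}{\mathcal K}
\newcommand{\iM}{\mathcal M}
\newcommand{\fss}{\iJ^{\mathrm{FSS}}}
\newcommand{\JI}{\iJ^{I_{p,q}}}
\newcommand{\JH}{\iJ^{\ell_2}}
\newcommand{\Jr}{\iJ^{\ell_r}}
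\newcommand{\Jint}{\iJ^{\mathrm{int}}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Closed ideals in $\Lpq$]{On the largest ideal and the number of closed ideals in $\Lpq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\Lpq$, $1\le p<q<\infty$, and $L(\ell_p,c_0)$ have a largest proper ideal. It consists of the operators through which some operator fails to factor. For $1<p<q<\infty$ it is the ideal of finitely strictly singular operators if $p=2$ or $q=2$. Otherwise there are $2^\cc$ closed ideals containing both the finitely strictly singular operators and all operators that factor through some $\ell_r$ with $p<r<q$. This answers a question of Sari, Schlumprecht, Tomczak-Jaegermann and Troitsky. The same construction shows that $L(\ell_1\oplus c_0)$ has exactly $2^\cc$ closed ideals, which settles the case left open by Freeman, Schlumprecht and Zs\'ak.
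\end{abstract}

\maketitle

\section{Introduction}

By theorems of Calkin~\cite{Calkin} and of Gohberg, Markus and Feldman~\cite{GMF}, the algebra $L(X)$ of bounded operators on $X=\ell_p$ or $c_0$ has just one non-trivial proper closed ideal. The sum of two such spaces behaves very differently. Let $1\le p<q\le\infty$, where \emph{for $q=\infty$ the symbol $\ell_q$ stands for $c_0$}. The algebra $\Lpoq$ has two maximal ideals, and its other proper closed ideals correspond to the closed ideals of $\Lpq$; see \cite[Theorem~5.3.2]{Pietsch} and~\cite{FSZ17}.

For $1<p<2<q<\infty$, Sari, Schlumprecht, Tomczak-Jaegermann and Troitsky~\cite{SSTT} distinguished four proper closed ideals in $\Lpq$: the compact operators $\iK$, the ideal $\JI$ generated by the formal identity, the finitely strictly singular operators $\fss$, and the closure $\JH$ of the $\ell_2$-factorable operators. Schlumprecht~\cite{S12} found further ideals, and Schlumprecht and Zs\'ak~\cite{SZ} found a continuum of them for all $1<p<q<\infty$. Freeman, Schlumprecht and Zs\'ak~\cite{FSZ17,FSZ21} then showed that the number is $2^\cc$, where $\cc$ is the cardinality of the continuum, for all pairs other than $(\ell_1,c_0)$. For that pair, and for $(\ell_1,\ell_\infty)$, the best result known to us is the $\omega_1$-chain of Sirotkin and Wallis~\cite{SW}; it is asked in~\cite{FSZ17} whether there is a continuum of closed ideals. The large families in~\cite{SZ,FSZ21} lie inside $\fss$, and little was known about the top of the lattice. In particular, it was asked in~\cite{SSTT}, and left open in~\cite{S12,SZ}, whether $\fss\vee\JH$ is proper.

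In this paper we identify the top of the lattice and finish the count. We prove that for all $1\le p<q\le\infty$ there is a largest proper ideal $\iM$ in $\Lpq$, and that every operator in $\Lpq$ factors through every operator outside~$\iM$. We also prove that $L(\ell_1,c_0)$, $L(\ell_1,\ell_\infty)$ and $L(\ell_1\oplus c_0)$ have exactly $2^\cc$ closed ideals. For $1<p<2<q<\infty$ our results complete the diagram of~\cite{SSTT} as follows.

{\scriptsize
\[
\xymatrix@R=4pt@C=14pt{
& & & \boxed{\fss}\ar[dr] & & &\\
\boxed{\iK}\ar[r] & \boxed{\JI}\ar@{~>}[r] &
\boxed{\fss\cap\JH}\ar@{~>}[ur]\ar[dr] & &
\boxed{\fss\vee\JH}\ar@{~>}[r] & \boxed{\iM}\ar[r] & \boxed{\Lpq}\\
& & & \boxed{\JH}\ar@{~>}[ur] & & &}
\]}%
Every arrow is a proper inclusion. No closed ideal lies strictly between the ends of a straight arrow, while $2^\cc$ of them lie between the ends of a wavy one. The straight arrows other than the last come from~\cite{SSTT}. The first wavy arrow is the part of the lattice studied in~\cite{S12,SZ,FSZ21}, and we claim no novelty for it.

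The paper has three main parts. In Section~\ref{sec:universal} we construct $\iM$. For $p>1$ it is the kernel of a seminorm defined by means of tensor products. In Section~\ref{sec:sparse} we assume that $p\ne2$ and $q\ne2$. We construct sparse matrices which are far from factoring through any $\ell_r$, $p<r<q$, although on subspaces of small dimension they behave like the formal identity. They give the results on $\ell_1\oplus c_0$ and the last three wavy arrows. They also show that $\Jr$ is proper for all $p<r<q$, which was left undecided in~\cite{SSTT}. (For operators on $L_p$, an example outside the closed span of the finitely strictly singular and the $L_r$-factorable operators was recently found by Cai, Huang and Zhou~\cite{CHZ}.) In Section~\ref{sec:fss} we show that $\fss$ is not countably generated when $1<p<2<q<\infty$. In particular, the block Hadamard operator does not generate it, which answers the last question of~\cite{SSTT}. One of the closing questions of that paper is not settled here; we recall it at the end.

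\section{Notation and preliminaries}\label{sec:notation}

The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and dual pairings are bilinear. We write $p'$ for the conjugate exponent of $p$, and $\norm{A}_{r,s}$ for the norm of a matrix acting from $\ell_r^m$ to $\ell_s^n$. An \term{ideal} of $L(X,Y)$ is a linear subspace which is stable under composition with members of $L(X)$ and $L(Y)$. The closed ideal generated by an operator $T$ is $\iJ^T$, the one generated by the operators factoring through $\ell_r$ is $\Jr$, and $\iJ_1\vee\iJ_2=\overline{\iJ_1+\iJ_2}$. We denote by $\Jint$ the smallest closed ideal of $\Lpq$ that contains $\Jr$ for all $p<r<q$.

The Bernstein numbers of $T$ are
\[
b_m(T)=\sup_{\dim E=m}\ \inf_{x\in E,\ \norm x=1}\norm{Tx},
\]
and $T$ is \term{finitely strictly singular} (FSS) if $b_m(T)\to0$. By a lemma of Milman~\cite{Milman} (see also \cite[Section~3]{SSTT}), for $r<s\le\infty$ every $m$-dimensional subspace of $\ell_r$ contains a vector $x\ne0$ with
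\begin{equation}\label{milman}
\norm x_s\le m^{\frac1s-\frac1r}\norm x_r.
\end{equation}
We also use the elementary fact that if $x'$ is obtained from $x$ by deleting its $m$ largest coordinates, then
\begin{equation}\label{tail}
\norm{x'}_s\le m^{\frac1s-\frac1r}\norm x_r.
\end{equation}
For $1<r<\infty$, the $\ell_r$-sum of a sequence of non-zero finite-dimensional Hilbert spaces is isomorphic to $\ell_r$, with a constant depending only on~$r$; see \cite[p.~73]{LT}.

A \term{compression} of $T\colon X\to Y$ is an operator $ATB$, where $B\colon E\to X$ and $A\colon Y\to F$ are contractions and $E,F$ are finite-dimensional. For a linear functional $\phi$ on $L(E,F)$ put
\[
\norm T_\phi=\sup\bigl\{\abs{\phi(R)}: R\in L(E,F)\text{ is a compression of }T\bigr\}.
\]
This is a seminorm, $\norm T_\phi\le\norm\phi\norm T$, and $\norm{ATB}_\phi\le\norm A\norm T_\phi\norm B$. If $\norm\phi\le1$, then $\phi$ is a convex combination of functionals $R\mapsto\ip{y^*}{Rx}$ with $\norm x=\norm{y^*}=1$.

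When $\phi=\frac1n\tr$ on $L(\ell_2^n)$, we write $\tau_n(T)$ for $\norm T_\phi$. The $m$-th singular value of a compression of $T$ to $\ell_2^n$ is at most $b_m(T)$. Hence
\begin{equation}\label{tau}
\tau_n(T)\le\frac1n\sum_{m=1}^n b_m(T),
\end{equation}
and $\tau_n(T)\to0$ if $T$ is FSS.

Uniformly bounded operators $T_j\colon E_j\to F_j$ between finite-dimensional spaces define a \term{block-diagonal} operator $T=\bigoplus T_j$ from $(\bigoplus E_j)_p$ to $(\bigoplus F_j)_q$, of norm $\sup\norm{T_j}$. For $\Lambda\subseteq\N$, the operator $T_\Lambda$ keeps only the blocks with indices in~$\Lambda$. The symbols $T_{<j}$, $T_{>j}$ and $T_{\ne j}$ have the obvious meaning. The following way of counting ideals comes from Johnson and Schechtman~\cite{JS} and from \cite[Section~2]{FSZ21}.

\begin{lemma}\label{count}
Suppose that $(\bigoplus E_j)_p$ and $(\bigoplus F_j)_q$ are isomorphic to $\ell_p$ and $\ell_q$, so that $T=\bigoplus T_j$ may be regarded as a member of $\Lpq$. Let $\iJ$ be a closed ideal, and let $\psi_j\in L(E_j,F_j)^*$ satisfy $\norm{\psi_j}\le1$ and $\psi_j(T_j)=1$. If $\norm{T_{\ne j}}_{\psi_j}\to0$, and $\norm S_{\psi_j}\to0$ for every $S\in\iJ$, then there are exactly $2^\cc$ closed ideals between $\iJ$ and $\iJ\vee\iJ^T$.
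\end{lemma}

\begin{proof}
Take a family $\mathcal A$ of $\cc$ infinite subsets of $\N$ with finite pairwise intersections. For $\mathcal B\subseteq\mathcal A$ let $\iJ_{\mathcal B}$ be the closed ideal generated by $\iJ$ and the operators $T_\Lambda$, $\Lambda\in\mathcal B$. If $\Lambda\in\mathcal A\setminus\mathcal B$, then $\{S:\lim_{j\in\Lambda}\norm S_{\psi_j}=0\}$ is a closed ideal which contains $\iJ_{\mathcal B}$ but not $T_\Lambda$. So the ideals $\iJ_{\mathcal B}$ are distinct. The upper bound holds because $\Lpq$ has cardinality~$\cc$.
\end{proof}

\begin{remark}\label{two-blocks}
If $p>1$, then every $S\in\Lpq$ is a norm limit of sums $V_1+V_2$, where $V_1,V_2$ are block-diagonal matrices with square blocks and norms at most $3\norm S$. This is proved in \cite[Section~4]{SSTT}, and the argument also covers $q=\infty$. Indeed, truncating the columns and then the rows gives a small perturbation $S'$ of $S$ which is block-tridiagonal with respect to some intervals $I_1<I_2<\cdots$. Let $V_1$ be its block-diagonal part with respect to $I_1\cup I_2,I_3\cup I_4,\dots$. Then $V_2=S'-V_1$ is block-diagonal with respect to $I_1,I_2\cup I_3,\dots$.
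\end{remark}

\section{Universal operators and the ideal $\iM$}\label{sec:universal}

Call $T\in\Lpq$ \term{universal} if every $S\in\Lpq$ can be written as $S=ATB$ with $A\in L(\ell_q)$ and $B\in L(\ell_p)$. Let $\iM$ be the set of operators which are not universal. It is an analogue of the set $\iM_X$ considered by Dosev and Johnson~\cite{DJ}. Clearly $\iM$ contains every proper ideal; the difficulty is to show that it is closed under addition.

\begin{theorem}\label{largest}
For $1\le p<q\le\infty$, the set $\iM$ is a proper closed ideal. Hence it is the largest proper ideal of $\Lpq$.
\end{theorem}

The case $p=1$ follows from classical facts and is treated at the end of the proof. Until then we assume that $p>1$.

A \term{test} is a functional of norm one on some $L(\ell_p^m,\ell_q^n)$. Define
\[
\nu(T)=\inf\bigl\{\norm T_\phi:\phi\text{ is a test}\bigr\}.
\]
We identify $\ell_r^m\otimes\ell_r^n$ with $\ell_r^{mn}$. Since $p\le q$, Minkowski's inequality gives $\norm{S\otimes S'}_{p,q}=\norm S_{p,q}\norm{S'}_{p,q}$; see \cite[Lemma~2]{Beckner}.

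\begin{lemma}\label{seminorm}
The function $\nu$ is a seminorm on $\Lpq$. It satisfies $\nu(T)\le\norm T$ and $\nu(ATB)\le\norm A\nu(T)\norm B$.
\end{lemma}

\begin{proof}
Only the triangle inequality needs proof. Let $\phi,\psi$ be tests, and write $\phi(R)=\sum_i\mu_i\ip{y_i^*}{Rx_i}$ as a convex combination with unit vectors $x_i,y_i^*$. Then
\begin{equation}\label{tensor}
(\phi\otimes\psi)(R)=\sum_i\mu_i\,\psi\bigl((y_i^*\otimes I)R(x_i\otimes I)\bigr).
\end{equation}
Thus $\norm{\phi\otimes\psi}\le1$ and $\norm T_{\phi\otimes\psi}\le\norm T_\psi$. By symmetry, $\norm T_{\phi\otimes\psi}\le\norm T_\phi$. Evaluating at $S\otimes S'$, where $S,S'$ are contractions with $\phi(S)=\psi(S')=1$, we see that $\phi\otimes\psi$ is a test. Therefore
\[
\nu(T+T')\le\norm{T+T'}_{\phi\otimes\psi}\le\norm T_\phi+\norm{T'}_\psi.\qedhere
\]
\end{proof}

By the Hahn--Banach theorem, every finite matrix of norm less than $\nu(T)$ is in the closed convex hull of the compressions of $T$. This does not suffice, because the number of terms in the convex combinations is not controlled. The next two lemmas will allow us to dispense with the convex hull.

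Let $x_\omega\in\ell_p^m$ and $y_\omega^*\in\ell_{q'}^n$ be unit vectors indexed by a finite set $\Omega$. Let $x_\omega^*$ be the norming functional of $x_\omega$ and, if $q<\infty$, let $y_\omega\in\ell_q^n$ be that of $y_\omega^*$. Put
\begin{equation}\label{average}
\phi(R)=\frac1{\abs\Omega}\sum_{\omega\in\Omega}\ip{y_\omega^*}{Rx_\omega}.
\end{equation}
For $w\in\Omega^l$ let $x_w=x_{w_1}\otimes\dots\otimes x_{w_l}$ and $y_w^*=y_{w_1}^*\otimes\dots\otimes y_{w_l}^*$. For $j\le l$, let $B_{w,j}x$ be the result of replacing the $j$-th factor of $x_w$ by $x$, and let $A_{w,j}^*y^*$ be the result of replacing the $j$-th factor of $y_w^*$ by $y^*$. The \term{slices} of an operator $R\colon\ell_p^{m^l}\to\ell_q^{n^l}$ are its compressions $A_{w,j}RB_{w,j}$.

\begin{lemma}\label{slices}
Let $R_l\colon\ell_p^{m^l}\to\ell_q^{n^l}$, $l\in\N$, be uniformly bounded, and suppose that $\re\phi^{\otimes l}(R_l)\ge c$ for all $l$. Then the closure of the set of all their slices contains an operator $R$ such that $\re\phi(R)\ge c$ and, with $\lambda_\omega=\ip{y_\omega^*}{Rx_\omega}$,
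\[
R^*y_\omega^*=\lambda_\omega x_\omega^*\qquad(\omega\in\Omega).
\]
If $q<\infty$, we may also require that $Rx_\omega=\lambda_\omega y_\omega$ for all $\omega$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{lln}
\Bigl\lVert\sum_{j=1}^lB_{w,j}h_j\Bigr\rVert=o(l),
\end{equation}
uniformly over $w\in\Omega^l$ and $h_j\in\ker x_{w_j}^*$ with $\norm{h_j}\le1$. This sum equals $z_l$, where $z_1=h_1$ and $z_j=u_j+v_j$ with
\[
u_j=z_{j-1}\otimes x_{w_j},\qquad v_j=x_{w_1}\otimes\dots\otimes x_{w_{j-1}}\otimes h_j.
\]
The contraction $I\otimes x_{w_j}^*$ sends $u_j-v_j$ to $z_{j-1}$, so $\norm{u_j-v_j}\ge\norm{u_j}$. Fix $\eps>0$. As $\ell_p$ is uniformly smooth, there is $t$ such that $\norm{u+v}+\norm{u-v}\le2\norm u+\eps$ whenever $\norm u\ge t$ and $\norm v\le1$. Hence $\norm{z_j}\le\max\{t+1,\norm{z_{j-1}}+\eps\}$, and $\norm{z_l}\le t+1+\eps l$. This proves~\eqref{lln}.

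For $R\in L(\ell_p^m,\ell_q^n)$ let $\sigma_\omega(R)$ be the norm of the restriction of $R^*y_\omega^*$ to $\ker x_\omega^*$, and let $\sigma$ be the average of the functions $\sigma_\omega$. Write $R_{w,j}=A_{w,j}R_lB_{w,j}$. Choosing $h_j$ at which these norms are attained, we get from~\eqref{lln}
\[
\sum_{j=1}^l\sigma_{w_j}(R_{w,j})=\Bigl\langle y_w^*,R_l\sum_{j=1}^lB_{w,j}h_j\Bigr\rangle=o(l).
\]
Now let $(w,j)$ be uniformly distributed. Since $R_{w,j}$ does not depend on $w_j$,
\[
\mathbb E\,\sigma(R_{w,j})=\mathbb E\,\sigma_{w_j}(R_{w,j})\to0,
\qquad \mathbb E\,\phi(R_{w,j})=\phi^{\otimes l}(R_l).
\]
Let $\mu$ be a weak limit point, as $l\to\infty$, of the distributions of $R_{w,j}$. It is a probability measure on the compact closure of the set of slices, with $\int\sigma\,d\mu=0$ and $\int\re\phi\,d\mu\ge c$. So for $\mu$-almost every $R$, each $R^*y_\omega^*$ is a multiple of $x_\omega^*$, and the multiplier must be $\lambda_\omega$. If $q<\infty$, then $\ell_{q'}$ is uniformly smooth, and the same argument for the adjoints gives $Rx_\omega=\lambda_\omega y_\omega$ for $\mu$-almost every $R$. One of these operators has $\re\phi(R)\ge c$.
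\end{proof}

We now enlarge a given matrix to one which these equations determine up to a scalar. Its norming vectors come from an extremal problem, as the contact points do in John's theorem.

\begin{lemma}\label{dilation}
Let $1<p<q<\infty$, and let $S\colon\ell_p^m\to\ell_q^n$ have norm less than one. Then $S$ is a submatrix of a finite matrix $\widehat S$ with $\norm{\widehat S}_{p,q}=1$, for which there are finitely many unit vectors $z_\omega$, with norming functionals $z_\omega^*$, such that
\begin{enumerate}
\item $\norm{\widehat Sz_\omega}=1$ for all $\omega$, and the $z_\omega$ span the domain of $\widehat S$;
\item the graph in which $\omega$ and $\omega'$ are joined whenever $\ip{z_\omega^*}{z_{\omega'}}\ne0$ or $\ip{z_{\omega'}^*}{z_\omega}\ne0$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=m^{q+1}+2m$, and define $\delta>0$ by $\Theta(2\delta)^q=1-\norm S^q$. Let $(u_i^*)_{i\in I}$ be a finite $\delta$-net in the unit sphere of $\ell_{p'}^m$. Let $(v_k^*)_{k\in K}$ be $2m-1$ unit vectors in $\ell_{p'}^m$, any $m$ of which are linearly independent. Then for any two non-zero vectors of $\ell_p^m$, some $v_k^*$ vanishes at neither. Let $\Omega$ be the disjoint union of $I$ and $K$, and let $Z=\ell_p^m\oplus_p\ell_p(K)$. For $\eta>0$ and $z=(x,s)\in Z$ put
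\[
\zeta_i(z)=u_i^*(x)\quad(i\in I),\qquad\zeta_k(z)=s_k+\eta v_k^*(x)\quad(k\in K).
\]
Call $t\in[0,\infty)^\Omega$ admissible if
\[
F_t(z):=\norm{Sx}^q+\sum_{\omega\in\Omega}t_\omega\abs{\zeta_\omega(z)}^q\le1\quad\text{whenever }\norm z=1.
\]
Each $u_i^*$ has a coordinate of modulus at least $1/m$. So, testing on the basis vectors, we find that an admissible $t$ satisfies $t_k\le1$ for $k\in K$ and $\sum_{i\in I}t_i\le m^{q+1}$. In particular $\sum t_\omega<\Theta$. Fix an admissible $t$ with the largest possible sum.

We claim that for every $\omega$ there is a unit vector $z_\omega$ with
\begin{equation}\label{contact}
F_t(z_\omega)=1\quad\text{and}\quad\abs{\zeta_\omega(z_\omega)}\ge2\delta.
\end{equation}
If not, the function $f=\Theta\abs{\zeta_\omega}^q-\sum_{\omega'}t_{\omega'}\abs{\zeta_{\omega'}}^q$ is negative at every unit vector at which $F_t=1$. So $F_t$ is bounded away from $1$ on the compact set $\{\norm z=1,\ f(z)\ge0\}$. For $t'=(1-\eps)t+\eps\Theta\mathbf 1_{\{\omega\}}$ we have $F_{t'}=F_t+\eps f$. Thus $t'$ is admissible for small $\eps>0$. It has a larger sum than $t$, and this contradiction proves the claim.

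Define $S'x=\bigl(Sx,(t_i^{1/q}u_i^*(x))_{i\in I}\bigr)$ and $\widehat Sz=\bigl(S'x,(t_k^{1/q}\zeta_k(z))_{k\in K}\bigr)$. Then $\norm{\widehat Sz}_q^q=F_t(z)$, so $\norm{\widehat S}=\norm{\widehat Sz_\omega}=1$ and $\norm{S'}\le1$. We show that the remaining requirements hold for a suitable small~$\eta$.

Let $\eta\to0$ along a sequence for which all the $z_\omega$ converge. Each limit $(x,s)$ satisfies
\[
\norm x^p+\sum_k\abs{s_k}^p=1\le\norm x^q+\sum_k\abs{s_k}^q.
\]
As $p<q$, only one of the numbers $\norm x$, $\abs{s_k}$ is non-zero. By~\eqref{contact}, $z_i\to(\xi_i,0)$ with $\abs{u_i^*(\xi_i)}\ge2\delta$ for $i\in I$. Likewise, after multiplication by unimodular scalars, $z_k\to(0,e_k)$ for $k\in K$. A functional within $\delta$ of $u_i^*$ does not vanish at $\xi_i$, so the $\xi_i$ span $\ell_p^m$. Hence the $z_\omega$ span $Z$ for small~$\eta$.

Let $z=(x,s)$ be one of the $z_\omega$. By smoothness, its norming functional $z^*=(x^*,s^*)$ equals $\widehat S^*y^*$, where $y^*$ is the norming functional of $\widehat Sz$. Write $y^*=(a^*,b^*)$ in accordance with the definition of $\widehat S$. Then
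\[
s_k^*=t_k^{1/q}b_k^*,\qquad x^*=(S')^*a^*+\eta\sum_ks_k^*v_k^*.
\]
The formulas for norming functionals in $\ell_p$ and $\ell_q$ give $\abs{s_k^*}=\abs{s_k}^{p-1}$ and $\norm{x^*}=\norm x^{p-1}$, as well as $\abs{b_k^*}\le(\abs{s_k}+\eta)^{q-1}$ and $\norm{a^*}\le\norm x^{q-1}$. With $\kappa=\frac{q-1}{p-1}>1$ we obtain
\[
\abs{s_k}\le(\abs{s_k}+\eta)^\kappa,\qquad
\Bigl\lVert x^*-\eta\sum_ks_k^*v_k^*\Bigr\rVert\le\norm{x^*}^\kappa.
\]
For $z=z_i$ we have $s\to0$, so the first inequality yields $s=o(\eta)$. For $z=z_k$ we have $x^*\to0$ and $s^*\to e_k^*$, so the second yields $x^*=\eta v_k^*+o(\eta)$. Therefore
\[
\ip{z_k^*}{z_i}=\eta\,v_k^*(\xi_i)+o(\eta)\qquad(i\in I,\ k\in K).
\]
For small $\eta$, then, $i$ and $k$ are joined whenever $v_k^*(\xi_i)\ne0$. Any two members of $I$ have a common neighbour by the choice of the $v_k^*$. Every member of $K$ has a neighbour in $I$ because the $\xi_i$ span $\ell_p^m$. So the graph is connected.
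\end{proof}

\begin{proposition}\label{local}
Let $1<p<q\le\infty$ and $T\in\Lpq$. Every $S\colon\ell_p^m\to\ell_q^n$ with $\norm S<\nu(T)$ is a limit of compressions of~$T$.
\end{proposition}

\begin{proof}
By scaling we may assume that $\norm S<1<\nu(T)$.

Let first $q<\infty$. Take $\widehat S$ and $z_\omega$ from Lemma~\ref{dilation}. Put $x_\omega=z_\omega$ and $y_\omega=\widehat Sz_\omega$, and let $y_\omega^*$ be the norming functional of $y_\omega$, so that $\widehat S^*y_\omega^*=x_\omega^*$. The functional $\phi$ in~\eqref{average} is a test because $\phi(\widehat S)=1$. Hence every $\phi^{\otimes l}$ is a test, and $T$ has compressions $R_l$ with $\phi^{\otimes l}(R_l)\ge1$. Lemma~\ref{slices} gives a limit $R$ of compressions of $T$ for which
\[
\lambda_\omega\ip{x_\omega^*}{x_{\omega'}}=\ip{y_\omega^*}{Rx_{\omega'}}
=\lambda_{\omega'}\ip{y_\omega^*}{\widehat Sx_{\omega'}}=\lambda_{\omega'}\ip{x_\omega^*}{x_{\omega'}}.
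\]
By connectedness all the $\lambda_\omega$ have a common value $\lambda$, and $\re\lambda=\re\phi(R)\ge1$. As the $x_\omega$ span the domain, $R=\lambda\widehat S$. Thus $S$ is a compression of~$R$.

Now let $q=\infty$. We may assume that $m\ge2$. Let $(x_\omega)_{\omega\in\Omega}$ be an $\eps$-net in the unit sphere of $\ell_p^m$, and let $y_\omega^*$ be the coordinate functionals of $\ell_\infty(\Omega)$. Again $\phi$ is a test, since it takes the value $1$ at the contraction $x\mapsto(x_\omega^*(x))_\omega$. Choose compressions $R_l=A_lTB_l$ with $\phi^{\otimes l}(R_l)\ge1$. We may take the $w$-th coordinate of $A_l$ to be a norming functional of $TB_lx_w$. Then $\abs{\ip{y_w^*}{R_lx_{w'}}}\le\ip{y_{w'}^*}{R_lx_{w'}}$ for all $w,w'$. These inequalities pass to slices and to their limits. So the operator $R$ of Lemma~\ref{slices} satisfies
\[
Rx=\bigl(\lambda_\omega x_\omega^*(x)\bigr)_\omega,\qquad
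\abs{\lambda_\omega x_\omega^*(x_{\omega'})}\le\lambda_{\omega'},\qquad\max_\omega\lambda_\omega\ge1.
\]
Any two points of the net are joined by a chain of $O(1/\eps)$ points of the net with steps at most $3\eps$. For each step, $\abs{x_\omega^*(x_{\omega'})}\ge1-o(\eps)$ by uniform smoothness. Hence $\min\lambda_\omega\ge1-o(1)$ as $\eps\to0$. For small $\eps$ it follows that $\norm{Rx}\ge\norm{Sx}$ for all $x$. By the Hahn--Banach theorem, $S=AR$ for a contraction $A\colon\ell_\infty(\Omega)\to\ell_\infty^n$.
\end{proof}

The bound $\nu(T)$ is exact: if all finite matrices of norm less than $c$ are limits of compressions of $T$, then $\norm T_\phi\ge c$ for every test. Applying Proposition~\ref{local} to multiples of identity matrices, we also see that $\nu$ vanishes on operators of finite rank.

\begin{proof}[Proof of Theorem~\ref{largest}]
Let $p>1$. Split $\N$ into infinite sets $\Lambda_1,\Lambda_2,\dots$. Choose square matrices $W_j$ with $\norm{W_j}_{p,q}\le1$ so that, for each $n$, every square matrix of norm at most one is the limit of a subsequence of $(W_j)_{j\in\Lambda_n}$. Then $\nu(\bigoplus W_j)=1$. By Lemma~\ref{seminorm}, $\ker\nu$ is a proper closed ideal. It remains to prove that $T$ is universal if $\nu(T)>0$, and we may assume that $\nu(T)>1$.

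We construct finite intervals $I_1<I_2<\cdots$, contractions $A_j,B_j$, and operators $\widetilde A_j,\widetilde B_j$ within $2^{-j}$ of them, with the following properties. The range of $B_j$ is supported on $I_j$, the operator $A_j$ depends only on the coordinates in $I_j$, and
\[
\norm{A_jTB_j-W_j}<2^{-j},\qquad\widetilde A_iT\widetilde B_j=0\quad(i\ne j).
\]
At step $j$, let $Q$ be a bounded projection of $\ell_p$ onto $\bigcap_{i<j}\ker\widetilde A_iT$, and let $P$ be a bounded projection on $\ell_q$ with kernel $\sum_{i<j}\ran T\widetilde B_i$. Let $\pi$ denote the projection onto the coordinates beyond some $n>\max I_{j-1}$. Since $I-Q$ and $I-P$ have finite rank and $p>1$, we can choose $n$ so that $\norm{(I-Q)\pi}$ and $\norm{\pi(I-P)}$ are less than $2^{-j}$. We have $\nu(\pi T\pi)=\nu(T)>1$. Proposition~\ref{local}, followed by a truncation, gives $A_j=A_j\pi$ and $B_j=\pi B_j$ as required. Put $\widetilde A_j=A_jP$ and $\widetilde B_j=QB_j$.

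The operators $\widetilde B(x_j)=\sum\widetilde B_jx_j$ and $\widetilde Ay=(\widetilde A_jy)$ have norm at most $2$ on $\ell_p$ and $\ell_q$. Moreover $W':=\widetilde AT\widetilde B=\bigoplus W_j'$, where $\norm{W_j'-W_j}\to0$. So for each $n$, every block-diagonal contraction with square blocks is a limit of operators $CW'D$, where $C$ and $D$ are contractions which involve only the blocks in $\Lambda_n$.

Let $\norm S\le1$. By Remark~\ref{two-blocks}, $S$ is within $\frac14$ of $3C_1W'D_1+3C_2W'D_2$, where $C_n,D_n$ are contractions involving only the blocks in $\Lambda_n$. Treat the remainder in the same way using $\Lambda_3$ and $\Lambda_4$, and continue. This gives $S=\sum c_nC_nW'D_n$ with $c_{2i+1}=c_{2i+2}=3\cdot4^{-i}$. Since $C_nW'D_{n'}=0$ for $n\ne n'$,
\[
S=\Bigl(\sum_n\sqrt{c_n}\,C_n\Bigr)\widetilde AT\widetilde B\Bigl(\sum_n\sqrt{c_n}\,D_n\Bigr).
\]
Thus $T$ is universal, and $\iM=\ker\nu$.

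Finally, let $p=1$. The strictly cosingular operators form a closed ideal \cite{Pietsch}. It is proper, because it contains no surjection from $\ell_1$ onto $\ell_q$. If $T$ is not in this ideal, then $\ran T+Z=\ell_q$ for some closed subspace $Z$ of infinite codimension. The annihilator of $Z$ contains a small perturbation $(y_i^*)$ of a normalized block sequence. Then $Ay=(y_i^*(y))_i$ maps $\ell_q$ onto $\ell_q$ and vanishes on $Z$. Hence $AT$ is surjective, and $T$ is universal by the lifting property of~$\ell_1$.
\end{proof}

\begin{corollary}\label{hilbert-case}
Let $1<p<q<\infty$, and suppose that $p=2$ or $q=2$. Then $\iM=\fss$, and $\Jr=\Lpq$ for $p<r<q$.
\end{corollary}

\begin{proof}
Let $P\colon(\bigoplus\ell_2^n)_p\to(\bigoplus\ell_2^n)_q$ be the formal identity, regarded as a member of $\Lpq$. It is not FSS and it factors through $\ell_r$. It is proved in \cite[Section~4]{SSTT} that for $p\le2\le q$ it factors through every operator which is not FSS. Under our assumption every contraction from $\ell_p^m$ to $\ell_q^n$ is a compression of the identity of a Euclidean space. So $\nu(P)>0$, and $P$ is universal.
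\end{proof}

\section{Operators not factorable through $\ell_r$}\label{sec:sparse}

We now show that Corollary~\ref{hilbert-case} fails as badly as possible for all other exponents.

\begin{theorem}\label{many}
Let $1\le p<q\le\infty$, with $p\ne2$ and $q\ne2$.
\begin{enumerate}
\item\label{many-fss} For every closed ideal $\iJ\subseteq\Jint$ there are $2^\cc$ closed ideals between $\iJ$ and $\iJ\vee\fss$.
\item\label{many-top} If $p>1$ and $q<\infty$, then there are $2^\cc$ closed ideals between $\Jint\vee\fss$ and $\iM$.
\end{enumerate}
\end{theorem}

Our matrices are random lifts of complete bipartite graphs in the sense of Amit and Linial~\cite{AL}, with random signs as in Bilu and Linial~\cite{BL}. Hambardzumyan, Hatami and Hatami~\cite{HHH} used sparse random matrices in communication complexity for a related purpose, namely to make a matrix complicated while all its small submatrices are simple. The idea of separating ideals by blocks whose small restrictions factor through a formal identity appears in~\cite{FSZ17}, where the blocks have the restricted isometry property.

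For integers $k,D\ge2$ and $h\ge8(k+D)^2$, put
\[
\Delta=k+D,\qquad n=kh,\qquad N=Dh,\qquad g=\lfloor h/(8\Delta^2)\rfloor.
\]

\begin{lemma}\label{matrix}
There is an $n\times N$ matrix $M$ with entries $0,\pm1$, having $k$ non-zero entries in each column and $D$ in each row, with the following properties.
\begin{enumerate}
\item\label{split} Let $M'$ be obtained from $M$ by keeping at most $g$ columns, or at most $g$ rows, and replacing the other entries by zero. Then $M'=M_1+M_2$, where
\[
\norm{M_1}_{s,s}\le3k^{1/s},\qquad\norm{M_2}_{s,s}\le3D^{1/s'}\qquad(1\le s\le\infty).
\]
These bounds also hold for the action on vector-valued sequences.
\item\label{discrepancy} If $I\times J$ contains $\rho$ non-zero entries of $M$, then
\[
\Bigl\lvert\sum_{i\in I,\,j\in J}M_{ij}\Bigr\rvert\le4\sqrt{\rho\,(\abs I+\abs J)\log\Delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the rows into $k$ groups and the columns into $D$ groups, all of size $h$. Join each group of rows to each group of columns by an independent uniformly random perfect matching. This gives a bipartite graph with $\Delta h$ vertices and the required degrees. Let $1\le v\le h/(8\Delta)$. Any $2v$ prescribed edges are all present with probability at most $(2/h)^{2v}$, and $v$ vertices span at most $v^2/4$ possible edges. So the probability that some $v$ vertices span at least $2v$ edges is at most
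\[
\Bigl(\frac{e\Delta h}v\Bigr)^v\Bigl(\frac{ev}8\Bigr)^{2v}\Bigl(\frac2h\Bigr)^{2v}
=\Bigl(\frac{e^3\Delta v}{16h}\Bigr)^v\le6^{-v}.
\]
We may therefore fix a graph in which, for all such $v$, any $v$ vertices span fewer than $2v$ edges. Put independent random signs on its edges to obtain $M$.

The edges of $M'$ involve at most $\Delta g\le h/(8\Delta)$ vertices. Thus every non-empty subgraph on these vertices has a vertex of degree at most~$3$. Remove such vertices one at a time. Assign the edges removed with a row to $M_1$, and those removed with a column to $M_2$. Then $M_1$ has at most $3$ non-zero entries in a row and $k$ in a column, while $M_2$ has at most $D$ in a row and $3$ in a column. H\"older's inequality gives~\eqref{split}.

Let $v=\abs I+\abs J$. If $v\le h/(8\Delta)$, then $\rho\le2v$ and \eqref{discrepancy} is trivial. For each larger $v$ there are at most $(8e\Delta^2)^v\le\Delta^{5v}$ pairs $(I,J)$. By Hoeffding's inequality each violates~\eqref{discrepancy} with probability at most $2\Delta^{-8v}$. Since $\sum_v2\Delta^{-3v}<1$, some choice of signs works.
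\end{proof}

For a parameter $t\ge3$ take $k=\lceil t^q\rceil$ and $D=\lceil t^{p'}\rceil$, where an infinite exponent is to be replaced by $\log t$. Put $d=\max\{k^{1/q},D^{1/p'}\}$. Then $1\le d\le2t$ and $\log\Delta=O(\log^2t)$. So, as $t\to\infty$,
\begin{equation}\label{decay}
d\sqrt{\log\Delta}\,\bigl(D^{-\theta}+k^{-\vartheta}\bigr)\to0
\quad\text{whenever }\theta>1/p'\text{ and }\vartheta>1/q.
\end{equation}
For each $t$ and $h$ fix a matrix $M$ as in Lemma~\ref{matrix}, and define a functional on $L(\ell_p^N,\ell_q^n)$ by
\[
\phi_{t,h}(R)=\frac d{kDh}\sum_{i,j}M_{ij}R_{ij}.
\]
Then $\phi_{t,h}(M/d)=1$. Estimating by columns, and then by rows, we see that the sum is at most $\min\{Nk^{1/q'},nD^{1/p}\}\norm R$ in modulus. Hence $\norm{\phi_{t,h}}\le1$. Let $I_r$ denote the identity operator on~$\ell_r$.

\begin{lemma}\label{nonfactor}
Suppose that $p\ne2$ and $q\ne2$. There are numbers $h(t)$ such that, for every $r\in(p,q)$,
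\[
\lim_{t\to\infty}\ \sup_{h\ge h(t)}\norm{I_r}_{\phi_{t,h}}=0.
\]
\end{lemma}

\begin{proof}
Let $B\colon\ell_p^N\to\ell_r$ and $A\colon\ell_r\to\ell_q^n$ be contractions. Let $b_u\in\mathbb F^N$ be the rows of $B$, and $a_u\in\mathbb F^n$ the columns of $A$. Applying $B$ and $A^*$ to the basis vectors gives $\sum_u\norm{b_u}_r^r\le N$ and $\sum_u\norm{a_u}_{r'}^{r'}\le n$. We have $\sum_{i,j}M_{ij}(AB)_{ij}=\sum_u\ip{M^*a_u}{b_u}$ and $kDh=(nD)^{1/r'}(Nk)^{1/r}$. So by H\"older's inequality,
\begin{equation}\label{holder}
\abs{\phi_{t,h}(AB)}\le\frac{d\,\Sigma}{D^{1/r'}k^{1/r}},
\quad\text{where }\Sigma=\Bigl(\frac1n\sum_u\norm{M^*a_u}_{r'}^{r'}\Bigr)^{1/r'}.
\end{equation}

\emph{The case $p<2<q$.} Fix $s\in(p,q)$, and put $\theta=\min\{\frac12,\frac1{s'}\}$ and $\vartheta=\min\{\frac12,\frac1s\}$. In the notation of Lemma~\ref{matrix}\eqref{discrepancy}, the sum over $I\times J$ is also at most $\rho$ in modulus, and $\rho\le\min\{D\abs I,k\abs J\}$. Since $\min\{\rho,\sqrt{\rho\abs I}\}\le\rho^{1-\theta}\abs I^\theta$, and similarly for $J$,
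\begin{align*}
\Bigl\lvert\sum_{I\times J}M_{ij}\Bigr\rvert
&\le4\sqrt{\log\Delta}\,\bigl(\rho^{1-\theta}\abs I^\theta+\rho^{1-\vartheta}\abs J^\vartheta\bigr)\\
&\le K_s\,(D\abs I)^{1/s'}(k\abs J)^{1/s},
\end{align*}
where $K_s=4\sqrt{\log\Delta}\,(D^{-\theta}+k^{-\vartheta})$. By~\eqref{decay}, $dK_s\to0$.

Give each row mass $D$ and each column mass $k$. Taking for $I$ the sets where $\pm D^{-1}M\mathbf 1_J>\lambda$, we see that $D^{-1}M$ has restricted weak type $(s,s)$ with constant $2K_s$. Fix $p<s_0<r<s_1<q$. By the interpolation theorem of Stein and Weiss~\cite{StW}, a linear operator of restricted weak types $(s_0,s_0)$ and $(s_1,s_1)$ is bounded on $L_r$, with norm at most $C(s_0,r,s_1)$ times the larger of the two constants. Consequently
\[
\Sigma\le\norm M_{r,r}\le C\max\{K_{s_0},K_{s_1}\}D^{1/r'}k^{1/r},
\]
with $C$ independent of $t$ and $h$. Now \eqref{holder} gives the result.

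\emph{The case $q<2$.} Here $r'>q'>2$. If $\xi\in\{\pm1\}^n$ is uniformly distributed, then
\[
\sum_u\norm{a_u}_2^{r'}\le\sum_u\mathbb E\abs{\ip\xi{a_u}}^{r'}=\mathbb E\norm{A^*\xi}_{r'}^{r'}\le n^{r'/q'}.
\]
Split $a_u$ into its $g$ largest coordinates and the rest. Use Lemma~\ref{matrix}\eqref{split} on the first part. On the second, use \eqref{tail} and $\norm M_{r,r}\le\Delta$. This gives
\[
\norm{M^*a_u}_{r'}\le3(k^{1/r}+D^{1/r'})\norm{a_u}_{r'}+\Delta g^{\frac1{r'}-\frac12}\norm{a_u}_2.
\]
As $g\le n$, we get $\Sigma\le3(k^{1/r}+D^{1/r'})+\Delta g^{-1/2}n^{1/q'}$. For fixed $t$, both $g$ and $n$ grow linearly in $h$, and $1/q'<1/2$. So there is $h(t)$, independent of $r$, beyond which the last term is at most one. Then $\abs{\phi_{t,h}(AB)}\le4d(D^{-1/r'}+k^{-1/r})$, which tends to zero by~\eqref{decay}.

\emph{The case $p>2$.} This follows from the preceding case by transposition, which replaces $(p,r,q,k,D)$ by $(q',r',p',D,k)$.
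\end{proof}

For a finite-dimensional Hilbert space $H$, consider the operator
\[
G=d^{-1}M\otimes I_H\colon\ell_p^N(H)\to\ell_q^n(H),
\]
and put $\eps_{t,h}=\Delta g^{\frac1q-\frac1p}$. For fixed $t$ this number tends to zero as $h\to\infty$. We write $\iota$ for the formal identity from any $\ell_p$-sum of Hilbert spaces to their $\ell_q$-sum.

\begin{lemma}\label{small}
For every subspace $E\subseteq\ell_p^N(H)$ there are operators $V$ from $\ell_q^N(H)$ to $\ell_q^n(H)$ and $V'$ from $\ell_p^N(H)$ to $\ell_p^n(H)$, of norm at most $3$, such that
\[
\norm{(G-V\iota-\iota V')|_E}\le\eps_{t,h}\dim E.
\]
In particular, $\norm G\le6+\eps_{t,h}$.
\end{lemma}

\begin{proof}
Let $\beta_j=\sup\{\norm{x_j}_H:x\in E,\ \norm x\le1\}$. Expanding in an Auerbach basis of $E$ shows that $\norm\beta_p\le\dim E$. Let $J$ consist of the $g$ indices with the largest $\beta_j$. Apply Lemma~\ref{matrix}\eqref{split} to these columns, and put $V=d^{-1}M_1\otimes I_H$ and $V'=d^{-1}M_2\otimes I_H$. The error at a unit vector $x\in E$ is $G(x\mathbf 1_{J^c})$. Its norm is at most $\Delta\norm{\beta\mathbf 1_{J^c}}_q$, and \eqref{tail} gives the estimate. The last assertion is the case $\dim E=1$.
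\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Take $H_j=\mathbb F$ for part~\eqref{many-fss} and $H_j=\ell_2^j$ for part~\eqref{many-top}. Given parameters $t_j,h_j$, let $T_j\colon E_j\to F_j$ be the corresponding operator $G$ with $H=H_j$. Write $\phi_j=\phi_{t_j,h_j}$ and $\eps_j=\eps_{t_j,h_j}$. Let $\psi_j$ be the tensor product of $\phi_j$ with the normalized trace on $L(H_j)$. Then $\psi_j(T_j)=1$. Expanding either factor as in~\eqref{tensor}, we find that $\norm{\psi_j}\le1$ and
\begin{equation}\label{min}
\norm S_{\psi_j}\le\min\bigl\{\norm S_{\phi_j},\,\tau_{\dim H_j}(S)\bigr\}\quad\text{for every operator }S.
\end{equation}

Fix $r_0\in(p,q)$ and choose the parameters inductively. The operator $T_{<j}$ has finite rank, so it factors through $\ell_{r_0}$. By Lemma~\ref{nonfactor} there is $t_j\ge j+2$ such that $\norm{T_{<j}}_{\phi_{t_j,h}}\le1/j$ for all $h\ge h(t_j)$. Then choose $h_j\ge h(t_j)$ so that $\eps_j\le2^{-j}$ and $\eps_j\dim E_i\le2^{-j}$ for all $i<j$. The operator $T=\bigoplus T_j$ has norm at most $7$ and may be regarded as a member of $\Lpq$.

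Let $E$ be a finite-dimensional subspace of $(\bigoplus E_i)_p$. Applying Lemma~\ref{small} to its projection onto each $E_i$, $i>j$, we get block-diagonal operators $V,V'$ of norm at most $3$ with
\begin{equation}\label{approx}
\norm{(T_{>j}-V\iota-\iota V')|_E}\le\dim E\sum_{i>j}\eps_i.
\end{equation}
Both formal identities factor through $\ell_{r_0}$, with a constant $C$ depending only on $r_0$. Taking for $E$ the range of a contraction defined on $E_j$, we obtain
\[
\norm{T_{\ne j}}_{\psi_j}\le\frac1j+6C\norm{I_{r_0}}_{\phi_j}+2^{-j}\longrightarrow0.
\]
By Lemma~\ref{nonfactor} and~\eqref{min}, the closed ideal $\{S:\norm S_{\psi_j}\to0\}$ contains $\Jint$. In part~\eqref{many-top} it also contains $\fss$, by~\eqref{tau}. So part~\eqref{many-top} follows from Lemma~\ref{count} and Theorem~\ref{largest}.

Part~\eqref{many-fss} follows from Lemma~\ref{count} once we know that $T$ is FSS when $H_j=\mathbb F$. Given $\eps>0$, choose $m$ with $16m^{\frac1q-\frac1p}<\eps$, and then $j$ with $m2^{-j}<\eps$. Every subspace of dimension $m+\sum_{i\le j}\dim E_i$ contains an $m$-dimensional subspace $E$ supported on the blocks beyond $j$. Take $V,V'$ as in~\eqref{approx}, and apply~\eqref{milman} to the subspace $\{(x,V'x):x\in E\}$ of $\ell_p\oplus_p\ell_p$. We get a unit vector $x\in E$ such that $\norm x_q$ and $\norm{V'x}_q$ are at most $4m^{\frac1q-\frac1p}$. Then $\norm{Tx}\le3\norm x_q+\norm{V'x}_q+\eps<2\eps$.
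\end{proof}

\begin{corollary}\label{l1c0}
Each of $L(\ell_1,c_0)$, $L(\ell_1,\ell_\infty)$ and $L(\ell_1\oplus c_0)$ has exactly $2^\cc$ closed ideals.
\end{corollary}

\begin{proof}
For $L(\ell_1,c_0)$ take $p=1$, $q=\infty$ and $\iJ=\{0\}$ in Theorem~\ref{many}\eqref{many-fss}. Now regard the operators $T_\Lambda$ as acting into $\ell_\infty$, or on $\ell_1\oplus c_0$. Their seminorms $\norm\cdot_{\psi_j}$ do not increase, and $T_j$ is still a compression of $T_\Lambda$ for $j\in\Lambda$. Both spaces of operators have cardinality $\cc$. So the proof of Lemma~\ref{count} applies unchanged.
\end{proof}

\begin{corollary}
Let $1<p<2<q<\infty$. Then $\fss\vee\JH$ is proper. There are $2^\cc$ closed ideals between $\fss\cap\JH$ and $\fss$, between $\JH$ and $\fss\vee\JH$, and between $\fss\vee\JH$ and $\iM$.
\end{corollary}

\begin{proof}
Here $\JH\subseteq\Jint$. Apply Theorem~\ref{many}\eqref{many-fss} to $\fss\cap\JH$ and to $\JH$, and then apply Theorem~\ref{many}\eqref{many-top}.
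\end{proof}

\section{The ideal $\fss$ is not countably generated}\label{sec:fss}

In this section $1<p<2<q<\infty$. We use dense random matrices, as in~\cite{FSZ17}, and averaging functionals of the kind used in~\cite{S12,SZ}.

\begin{lemma}\label{dense}
There is $C=C(p)$ with the following property. Let $0<\delta\le1$, let $n$ be sufficiently large, and put $N=\lceil(\delta^2n)^{p'/2}\rceil$. Then there are $\Gamma\in L(\ell_p^N,\ell_2^n)$ and a functional $\psi$ on this space such that $\norm\psi\le1$, $\psi(\Gamma)=1$, and
\[
\norm{\Gamma x}_2\le C\bigl(\norm x_2+\delta\norm x_p\bigr),\qquad\norm S_\psi\le C\delta^{-1}\tau_n(S)
\]
for all vectors $x$ and all operators $S$.
\end{lemma}

\begin{proof}
Since $p'>2$, we have $N\ge n$ for large $n$. Let $\Gamma$ have independent symmetric entries $\pm n^{-1/2}$. Chevet's inequality and the comparison of Rademacher with Gaussian averages (see \cite[Chapters~3 and~4]{LeT}) give, for every symmetric subset $K$ of the Euclidean unit ball of $\mathbb R^N$,
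\[
\mathbb E\sup_{x\in K}\norm{\Gamma x}_2\le C_0\Bigl(1+n^{-1/2}\,\mathbb E\sup_{x\in K}\ip\gamma x\Bigr),
\]
where $\gamma$ is a standard Gaussian vector and $C_0$ is absolute. For the whole ball the last expectation is at most $\sqrt N$. For $K=\{\norm x_2\le1,\ \delta\norm x_p\le1\}$ it is at most $\delta^{-1}\mathbb E\norm\gamma_{p'}=O(\sqrt n)$, with a constant depending only on $p$. By Markov's inequality we can fix $\Gamma$ which satisfies the first required estimate and also $\norm\Gamma_{2,2}\le C\sqrt{N/n}$. Complex vectors are handled by taking real and imaginary parts.

Put $\psi(R)=\frac1N\sum_j\ip{\Gamma e_j}{Re_j}=\frac1N\tr(R\Gamma^*)$. The columns of $\Gamma$ are real unit vectors, so $\norm\psi\le1$ and $\psi(\Gamma)=1$. Finally, $\norm{\Gamma^*}_{2,p}\le CN^{1/p}n^{-1/2}$, and hence
\[
\norm S_\psi\le\frac nN\norm{\Gamma^*}_{2,p}\,\tau_n(S)\le Cn^{1/2}N^{-1/p'}\tau_n(S)\le C\delta^{-1}\tau_n(S).\qedhere
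\]
\end{proof}

\begin{theorem}\label{not-generated}
Let $1<p<2<q<\infty$, and let $\iJ$ be the closed ideal generated by a sequence $(S_i)$ of FSS operators. Then there are $2^\cc$ closed ideals between $\iJ$ and $\iJ\vee(\fss\cap\JH)$. In particular, $\iJ\ne\fss$.
\end{theorem}

\begin{proof}
Let $\delta_j=1/j!$. We take $T_j=\Gamma$ and $\psi_j=\psi$ from Lemma~\ref{dense}, with $\delta=\delta_j$ and $n=n_j$. By~\eqref{tau} we can choose $n_j$ inductively so that each of the numbers
\[
\tau_{n_j}(S_1),\ \dots,\ \tau_{n_j}(S_j),\quad\tau_{n_j}(T_{<j}),\quad\frac1{n_j}\sum_{m=1}^{n_j}m^{\frac12-\frac1p}
\]
is at most $\delta_{j+1}$. The operator $T=\bigoplus T_j$ maps $\ell_p$ into $(\bigoplus\ell_2^{n_j})_q$, and it factors through $(\bigoplus\ell_2^{n_j})_2$. Moreover $\norm{T_{>j}x}\le C(\norm x_2+\delta_{j+1}\norm x_p)$. By~\eqref{milman},
\[
b_m(T_{>j})\le C\bigl(m^{\frac12-\frac1p}+\delta_{j+1}\bigr).
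\]
As $T-T_{>j}$ has finite rank, $T\in\fss\cap\JH$. The same estimate and~\eqref{tau} give $\tau_{n_j}(T_{\ne j})\le(2C+1)\delta_{j+1}$. Since $\delta_{j+1}/\delta_j\to0$, Lemma~\ref{dense} shows that $\norm{T_{\ne j}}_{\psi_j}\to0$, and that $\norm{S_i}_{\psi_j}\to0$ for each $i$. The latter extends to all members of $\iJ$. Now apply Lemma~\ref{count}.
\end{proof}

Taking $\iJ=\JI$ gives the first wavy arrow of the diagram. The block Hadamard operator $U$ is shown in~\cite{SSTT} to be FSS, so we may also take $\iJ=\iJ^U$. Thus $2^\cc$ closed ideals lie between $\iJ^U$ and $\fss$.

The following question from~\cite{SSTT} remains open.

\begin{question}
Let $1<p<2<q<\infty$. Is $\JH$ the only immediate successor of $\fss\cap\JH$?
\end{question}

In view of Theorem~\ref{not-generated} we add one more.

\begin{question}
Let $1<p<2<q<\infty$. Is $\iM$ countably generated as a closed ideal?
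\end{question}

\end{document}
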